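\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{Neutrally coated inclusions with anisotropic cores:\\ confocal ellipsoids up to a threshold, and other shapes beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coated inclusion with isotropic core and shell which is neutral to all uniform fields is known to consist of confocal ellipsoids. We study the same question when all three phases are anisotropic. We prove in every dimension that the conclusion persists under an explicit condition which allows the contrast between core and shell to be indefinite. In three dimensions, with the shell conductivity normalized to $I$, the condition is $\det(\sigma_c-I)\neq0$ and $\det\sigma_c+2\ge \Tr\sigma_c$. The conclusion is false in general: for uniaxial cores immediately beyond this threshold, and for all cores with singular contrast, we construct strictly convex, non-ellipsoidal coated inclusions which are exactly neutral to all uniform fields. In two dimensions we determine all materials for which confocal ellipses are the only neutral shapes.
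\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper asks for which materials a coated inclusion that no uniform field can detect has to be a pair of confocal ellipsoids. By a coated inclusion we mean a pair $(D,\Omega)$ of bounded Lipschitz domains in $\R^d$, $d\ge2$, such that $\ol D\subset\Omega$ and the shell $\Omega\setminus\ol D$ is connected. The conductivity is
\[
\sigma=\sigma_c\chi_D+\sigma_s\chi_{\Omega\setminus D}+\sigma_m\chi_{\R^d\setminus\Omega},
\]
where $\sigma_c\neq\sigma_s$ and $\sigma_m$ are constant positive-definite symmetric matrices. The inclusion is \emph{neutral} to the field $p\in\R^d$ if there is $u_p\in H^1_{\rm loc}(\R^d)$ with
\begin{equation}\label{neutral}
\dv(\sigma\nabla u_p)=0\quad\text{in }\R^d,\qquad u_p(x)=p\cdot x\quad\text{in }\R^d\setminus\Omega .
\end{equation}
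After the change of variables $x\mapsto\sigma_s^{-1/2}x$ we may and do assume that $\sigma_s=I$. Confocality refers to these coordinates. We write
\[
C=\sigma_c-I,\qquad B=\sigma_m-I .
\]

Neutral concentric balls are the building blocks of the assemblages of Hashin and Shtrikman \cite{HS}. Confocal ellipsoids are also neutral to all uniform fields in a suitable matrix, whether or not the core is isotropic; see \cite{kerker,milton}. The converse has been studied for \emph{scalar} $\sigma_c$. In two dimensions it is due to Milton and Serkov \cite{MS} for $\sigma_c=0,\infty$, and to Kang and Lee \cite{KL} for finite $\sigma_c$. In three dimensions Kang, Lee and Sakaguchi \cite{KLS} obtained concentric balls when $\sigma_m$ is scalar and $\sigma_c>\sigma_s$ (see also \cite{JKLS}). Very recently Ji, Kang and Lee \cite{JKL} settled the case of a scalar $\sigma_c\in(0,\infty)$ for all $\sigma_m$ and all $d\ge2$. They deduced it from the following characterization, which we shall use. Here $N_E$ is the Newtonian potential of $E$, normalized by $\Delta N_E=\chi_E$.

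\begin{thmA}[{\cite[Theorem 1.1]{JKL}}]
Let $D,\Omega$ be bounded Lipschitz domains in $\R^d$, $d\ge2$, with $\ol D\subset\Omega$, and let $w=N_\Omega-\frac{|\Omega|}{|D|}N_D$. If $w$ is a polynomial of degree at most two in $D$ and $\nabla w=0$ in $\R^d\setminus\ol\Omega$, then $D$ and $\Omega$ are confocal ellipsoids.
\end{thmA}

An anisotropic core may conduct better than the shell in one direction and worse in another. Then $C$ is indefinite, a situation with no scalar counterpart. For an invertible symmetric matrix $M$ put
\[
\tau(M)=1+\Tr M^{-1}.
\]
We call $M$ \emph{admissible} if it is invertible and one of the following holds:
\begin{itemize}
\item[(a)] $M$ is positive or negative-definite;
\item[(b)] $M$ has exactly one negative eigenvalue and $\tau(M)\le0$;
\item[(c)] $M$ has exactly one positive eigenvalue and $\tau(M)\ge0$.
\end{itemize}
When $d=2$ the inequalities in (b) and (c) are required to be strict.

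\begin{theorem}\label{thm:rigid}
Let $d\ge2$, and suppose that $C$ or $B$ is admissible. If $(D,\Omega)$ is neutral to all uniform fields, then $D$ and $\Omega$ are confocal ellipsoids. In particular, if the shell and the matrix are isotropic, this holds for every anisotropic core.
\end{theorem}

For $d=3$ one has $\tau(C)\det C=\det\sigma_c+2-\Tr\sigma_c$. So $C$ is admissible exactly when
\begin{equation}\label{three}
\det(\sigma_c-I)\ne0\quad\text{and}\quad\det\sigma_c+2\ge\Tr\sigma_c .
\end{equation}

One might expect the hypothesis of Theorem \ref{thm:rigid} to be removable, as the hypothesis $\sigma_c>\sigma_s$ of \cite{KLS} was. The next two theorems show that it is not.

\begin{theorem}\label{thm:uni}
Let $d\ge3$ and $\sigma_c=\diag[a,\dots,a,b]$ with $a,b\neq1$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For some $\sigma_m$ there is a coated inclusion, neutral to all uniform fields, such that $D$ and $\Omega$ are strictly convex bodies of revolution about the $x_d$-axis and are not both ellipsoids.
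\item[\rm(ii)] $b$ lies strictly between $\dfrac1a$ and $\dfrac{d-1}{a+d-2}$.
\end{itemize}
\end{theorem}

For these cores
\[
\tau(C)=\frac{(a+d-2)b-(d-1)}{(a-1)(b-1)} .
\]
The second endpoint in (ii) is thus the threshold $\tau(C)=0$ of (b) when $a>1$, and that of (c) when $a<1$. Neither threshold can therefore be moved, in any dimension $d\ge3$. For example, let $\sigma_c=\diag[2,2,b]$ with $b<1$. Only confocal ellipsoids are neutral if $b\ge2/3$, while other neutral shapes exist for each $b\in(1/2,2/3)$.

\begin{theorem}\label{thm:sing}
Suppose that $d\ge2$ and $\det C=0$, or that $d=2$ and $\det\sigma_c=1$. Then for some $\sigma_m$ there is a coated inclusion, neutral to all uniform fields, such that $D$ and $\Omega$ are strictly convex and not both ellipsoids.
\end{theorem}

For $d=2$ one has $\tau(C)\det C=\det\sigma_c-1$. Hence Theorems \ref{thm:rigid} and \ref{thm:sing} give a complete answer in the plane. Without the normalization it reads: \emph{confocal ellipses are the only neutral shapes made of $\sigma_c$ and $\sigma_s$ if and only if $\det(\sigma_c-\sigma_s)\ne0$ and $\det\sigma_c\ne\det\sigma_s$.} For $d\ge3$ our classification is not complete. We do not know whether other neutral shapes exist when $C$ is invertible, not admissible, and not covered by Theorem \ref{thm:uni}(ii). This includes the three-dimensional cores with three distinct eigenvalues which violate only the second condition in \eqref{three}.

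The boundaries in our examples can be taken of class $C^m$ for any given $m$. Non-elliptical shapes neutral to a single field were found in \cite{MS,JM}. The planar examples of Lim and Milton \cite{LM} are neutral to all fields, but they need a flux on $\p D$ which is adjusted to the applied field. Ours consist of three homogeneous, perfectly bonded phases.

Section \ref{sec:rigid} contains the proof of Theorem \ref{thm:rigid}. In section \ref{sec:shell} we solve an over-determined problem in the shell near confocal ellipsoids. It is used in sections \ref{sec:uni} and \ref{sec:sing} to prove Theorems \ref{thm:uni} and \ref{thm:sing}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniformity of the field in the core}\label{sec:rigid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a vector field $Y$ we write $(\nabla Y)_{ij}=\p_iY_j$. The divergence of a matrix field is taken column by column, and $M:M'=\Tr(M^TM')$. Note that $(\nabla Y)^T-(\dv Y)I$ is always divergence free. Set
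\begin{equation}\label{defJ}
\J[Y]=\sigma_c\nabla Y-(\nabla Y)^T+(\dv Y)I .
\end{equation}
We say that $Y\in H^1(D;\R^d)$ is \emph{balanced in the direction $j$} if $\chi_D\J[Y]e_j$ is divergence free in $\R^d$.

For scalar $\sigma_c$, the matrix \eqref{defJ} and the identities \eqref{shellid} below come from \cite{KLS}, and the fields $H$ and $Z$ below are used in \cite[Section 4]{JKL}. The additional ingredient here is that the Hashin--Shtrikman multiplier $C^{-1}+\zeta\zeta^T$ (see \cite{milton}) produces a form which may have a sign on symmetric traceless matrices even when $C$ has none.

Throughout this section $(D,\Omega)$ is neutral to all uniform fields, $\rho=|\Omega|/|D|$, and $U_p=u_p-p\cdot x$. For a function $U_p\in H^1(\R^d)$ vanishing outside $\Omega$, the equation in \eqref{neutral} is equivalent to
\begin{equation}\label{eqU}
\Delta U_p=\dv\big(\chi_\Omega Bp-\chi_DC(p+\nabla U_p)\big)\quad\text{in }\R^d .
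\end{equation}

\subsection{Comparison of $B$ and $C$}

The field $\sigma\nabla u_p-\sigma_mp$ is divergence free and vanishes outside $\Omega$, so its integral is zero. Thus $\nabla u_p$ and $\sigma\nabla u_p$ have means $p$ and $\sigma_mp$ over $\Omega$, and
\begin{equation}\label{mean}
C\int_D(p+\nabla U_p)=|\Omega|Bp .
\end{equation}
The set $\R^d\setminus\ol D$ is connected because the shell is. If $Bp=0$, then $U_p$ is harmonic in this set by \eqref{eqU}, and so vanishes there. Hence $\int_D\nabla U_p=0$, and \eqref{mean} gives $Cp=0$. Therefore
\begin{equation}\label{ker}
\ker B\subset\ker C .
\end{equation}

Testing \eqref{neutral} with $U_p$ gives $\int_\Omega\sigma\nabla u_p\cdot\nabla u_p=|\Omega|\,\sigma_mp\cdot p$. Expanding $\int_\Omega\sigma(\nabla u_p-f)\cdot(\nabla u_p-f)\ge0$ for $f=p$ and for $f=\sigma^{-1}\sigma_mp$, we get the classical arithmetic and harmonic mean bounds
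\[
\rho B\le C,\qquad \rho(\sigma_m^{-1}-I)\le\sigma_c^{-1}-I .
\]
So $C$ has at least as many positive eigenvalues as $B$, and at least as many negative ones. Together with \eqref{ker} this shows that \emph{if one of $B,C$ is invertible, then both are, and they have the same signature.} We assume invertibility for the rest of this section.

\subsection{An orthogonality relation}\label{sub:orth}

Let $V$ be the vector field with components $V_j=U_{B^{-1}e_j}$. By \eqref{eqU},
\begin{equation}\label{eqV}
\dv\big(\nabla V-\chi_\Omega I+\chi_DC(B^{-1}+\nabla V)\big)=0 .
\end{equation}
In $\R^d\setminus\ol D$ this says $\Delta V=\nabla\chi_\Omega$. So $\nabla V-(\nabla V)^T$ and $\dv V-\chi_\Omega$ are harmonic there. They vanish near infinity, and hence
\begin{equation}\label{shellid}
\nabla V=(\nabla V)^T,\qquad\dv V=\chi_\Omega\qquad\text{in }\R^d\setminus\ol D .
\end{equation}
Let $A$ be the mean of $\nabla V$ over $D$. From \eqref{mean}, and from $\int_{\R^d}\dv V=0$, we obtain
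\begin{equation}\label{defA}
A=\rho C^{-1}-B^{-1},\qquad\Tr A=1-\rho .
\end{equation}
Thus $A$ is symmetric and $\tau(B)=\rho\,\tau(C)$. In particular \emph{$B$ is admissible if and only if $C$ is.}

Define
\[
H=\chi_D(\nabla V-A),\qquad w=N_\Omega-\rho N_D,\qquad Z=V-\nabla w,\qquad K=H-\nabla Z .
\]
Since $\int\Delta w=0$, we have $Z\in H^1(\R^d)$. By \eqref{eqV} and \eqref{defA},
\begin{equation}\label{eqZ}
\dv(\nabla Z+CH)=0\quad\text{in }\R^d .
\end{equation}
If $H=0$, then $Z=0$. In that case $\nabla^2w=A$ in $D$ and $\nabla w=0$ outside $\Omega$. So Theorem A gives
\begin{equation}\label{goal}
H=0\quad\Longrightarrow\quad D\text{ and }\Omega\text{ are confocal ellipsoids}.
\end{equation}

We have $K=\nabla^2w-\chi_DA-\chi_{\R^d\setminus D}\nabla V$. By \eqref{shellid} and \eqref{defA}, \emph{$K$ is symmetric and traceless almost everywhere in $\R^d$.} Consequently
\[
\chi_D\J[V-Ax]=CH+H-H^T+(\Tr H)I=(CH+\nabla Z)-\big((\nabla Z)^T-(\dv Z)I\big).
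\]
The right-hand side is divergence free, so $V-Ax$ is balanced in all directions. Test this with $\nabla w-Ax$, whose gradient in $D$ is $K$. Since $K$ is orthogonal to $H-H^T$ and to $I$, we get
\begin{equation}\label{orth}
\int_{\R^d}CH:K=0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:rigid}}

\begin{lemma}\label{lem:alg}
Let $T$ be symmetric and invertible, with exactly one negative eigenvalue and $\Tr T^{-1}\le0$, the inequality being strict if $d=2$. Then $TS:S\ge0$ for every real symmetric traceless $S$. Equality implies that $TS$ is a multiple of $I$.
\end{lemma}

\begin{proof}
We may take $T=\diag[t_1,\dots,t_d]$ with $t_d<0$. Then $\sum_{i<d}t_i^{-1}\le|t_d|^{-1}$, and the hypotheses give $t_i>|t_d|$ for $i<d$. We have
\[
TS:S=\sum_{i<j}(t_i+t_j)S_{ij}^2+\sum_{i<d}t_iS_{ii}^2-|t_d|S_{dd}^2 ,
\]
where all $t_i+t_j$ are positive. Since $S_{dd}=-\sum_{i<d}S_{ii}$, the Cauchy--Schwarz inequality gives
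\[
|t_d|S_{dd}^2\le|t_d|\Big(\sum_{i<d}t_i^{-1}\Big)\sum_{i<d}t_iS_{ii}^2\le\sum_{i<d}t_iS_{ii}^2 .
\]
This proves the inequality. If equality holds and $S\ne0$, then $S$ is diagonal, $\Tr T^{-1}=0$, and $t_iS_{ii}$ has the same value $s$ for all $i<d$. Then $S_{dd}=-s\sum_{i<d}t_i^{-1}=s/t_d$.
\end{proof}

Under the hypothesis of the theorem, $B$ and $C$ are invertible and $C$ is admissible. Take Fourier transforms and let $\zeta=\xi/|\xi|$. Equation \eqref{eqZ} gives $\widehat{\nabla Z}=-\zeta\zeta^TC\widehat H$, so that
\[
\widehat K=(C^{-1}+\zeta\zeta^T)\,C\widehat H .
\]
For $0\le s\le1$,
\[
\det(C^{-1}+s\zeta\zeta^T)=(1-s+s\,\zeta\cdot\sigma_c\zeta)\det C^{-1}\neq0 .
\]
Hence $T(\zeta)=(C^{-1}+\zeta\zeta^T)^{-1}$ exists and has the signature of $C$. Moreover $\Tr T(\zeta)^{-1}=\tau(C)$ for all $\zeta$. Write $\widehat K=S_1+iS_2$, where $S_1,S_2$ are real, symmetric and traceless. By Plancherel's theorem, \eqref{orth} becomes
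\[
\int_{\R^d}\big(TS_1:S_1+TS_2:S_2\big)\,d\xi=0 .
\]
In case (a) this forces $\widehat K=0$. In case (b) we apply Lemma \ref{lem:alg} to $T$, and in case (c) to $-T$. In every case $C\widehat H=T\widehat K$ is a multiple of $I$ for almost every $\xi$. So $H=gC^{-1}$ for a scalar function $g$.

The field $X=C(V-Ax)$ then satisfies $\nabla X=HC=gI$ in $D$. Given $i$, choose $j\ne i$. Then $\p_ig=\p_j\p_iX_j=0$ in the sense of distributions. Since $D$ is connected, $H$ is constant in $D$. Its mean is zero, so $H=0$, and \eqref{goal} applies.

Finally, let $\sigma_m$ be scalar. Since $C\ne0$, \eqref{ker} shows that $B\neq0$. So $B$ is definite, which proves the last assertion. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of solutions near confocal ellipsoids}\label{sec:shell}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $C=\diag[c_1,\dots,c_d]$, which can be arranged by a rotation. Given a negative-definite matrix $A=\diag[A_1,\dots,A_d]$ and $Y\in H^1(D;\R^d)$, consider the over-determined problem
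\begin{equation}\label{free}
\begin{cases}
\nabla V=(\nabla V)^T,\quad\dv V=1&\text{in }\Omega\setminus\ol D,\\
V=0&\text{on }\p\Omega,\\
V=Ax+Y&\text{on }\p D.
\end{cases}
\end{equation}
For $Y=0$ this is the problem of \cite{KLS}. It is solvable when $D$ and $\Omega$ are confocal ellipsoids in standard position. The solution is then smooth up to the boundary, and $A$ is diagonal, negative-definite and depends continuously on the semi-axes; see \cite[Section 3]{KLS} and \cite[Section 2]{JKL}.

\subsection{From the over-determined problem to neutrality}

\begin{lemma}\label{lem:syn}
Suppose that \eqref{free} has a solution in $H^1$. Put $\rho=1-\Tr A$ and $\beta_j=c_j/(\rho-c_jA_j)$. Then $\sigma_m=I+\diag[\beta_1,\dots,\beta_d]$ is positive-definite, and for this $\sigma_m$ the following hold.
\begin{itemize}
\item[\rm(i)] If $c_j=0$, or if $Y$ is balanced in the direction $j$, then $(D,\Omega)$ is neutral to $e_j$.
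\item[\rm(ii)] If $c_j\ne0$, $Y$ is balanced in the direction $j$, and $Y_j$ is not affine, then $D$ and $\Omega$ are not both ellipsoids.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\rho-c_jA_j=1+\sum_{i\ne j}|A_i|+(1+c_j)|A_j|>1$. Since $c_j>-1$, this gives $\beta_j>-1$.

(i) If $c_j=0$, then $U=0$ solves \eqref{eqU} with $p=e_j$. Otherwise extend $V$ by $0$ outside $\Omega$ and by $Ax+Y$ in $D$. Then $V\in H^1(\R^d)$ and
\[
\nabla V-(\nabla V)^T+(\dv V)I=\chi_\Omega I+\chi_D\big(\J[Y]-C\nabla Y-\rho I\big).
\]
The divergence of the $j$-th column gives $\Delta V_j=\dv(\chi_\Omega e_j-\chi_D(\rho e_j+C\nabla Y_j))$. Since $\rho=c_j(\beta_j^{-1}+A_j)$, the function $U=\beta_jV_j$ solves \eqref{eqU} with $p=e_j$.

(ii) Suppose that both domains are ellipsoids. Then $L=\nabla^2N_D$ and $L'=\nabla^2N_\Omega$ are constant in $D$, and $0<L<I$. The matrix $I+CL=(L^{-1}+C)L$ is invertible, so there is a vector $v$ with $v=C(e_j+\beta_jL'e_j-Lv)$. Then $U'=\beta_j\p_jN_\Omega-v\cdot\nabla N_D$ also solves the differential equation \eqref{eqU}. The difference satisfies $\dv((I+\chi_DC)\nabla(U-U'))=0$ and tends to zero at infinity, so it vanishes. Thus $U$ is affine in $D$, and so is $Y_j$.
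\end{proof}

\subsection{Solving for the two boundaries}

\begin{lemma}\label{lem:curl}
Let $\Sigma$ be a shell between two convex domains with $C^3$ boundaries, and let $X\in C^2(\ol\Sigma;\R^d)$ be harmonic. Suppose that on each component of $\p\Sigma$ the function $\dv X$ is constant and the form $X\cdot dx$ is exact. Then $\dv X$ is constant and $\nabla X$ is symmetric in $\Sigma$.
\end{lemma}

\begin{proof}
Put $f=\dv X$ and $\omega=\nabla X-(\nabla X)^T$. Then $f$ is harmonic and $\dv\omega=-\nabla f$. Choose a smooth function $\eta$ which is locally constant near $\p\Sigma$ and equals $f$ on $\p\Sigma$. Since $\omega$ is antisymmetric,
\[
\int_\Sigma|\nabla f|^2=\int_\Sigma\nabla f\cdot\nabla\eta=\int_\Sigma\omega:\nabla^2\eta=0 .
\]
So $f$ is constant and $\dv\omega=0$. By exactness there is $\varphi\in C^2(\ol\Sigma)$ such that $X-\nabla\varphi$ is parallel to the normal $\nu$ on $\p\Sigma$. Then
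\[
\frac12\int_\Sigma|\omega|^2=\int_\Sigma\omega:\nabla(X-\nabla\varphi)=\int_{\p\Sigma}\nu\cdot\omega(X-\nabla\varphi)=0 .\qedhere
\]
\end{proof}

Fix confocal ellipsoids $(D_0,\Omega_0)$ in standard position and a point $x_0\in\p\Omega_0$. Let $\Sigma_0$ be their shell and $\nu$ its outward normal. Let $V_0,A_0$ solve \eqref{free} with $Y=0$. Let $\G$ be a closed subgroup of $O(d)$ preserving $D_0$ and $\Omega_0$. In what follows, functions are $\G$-invariant, vector fields are $\G$-equivariant, and $A$ commutes with $\G$.

Fix an integer $k>d/2+3$, so that $H^k\subset C^3$ and $H^{k-2}$ is an algebra. Let $\mathcal E:H^{k-1/2}(\p\Sigma_0;\R^d)\to H^k(\R^d;\R^d)$ be a bounded extension operator. By averaging over $\G$ we may assume that it preserves equivariance. For small $\theta\in H^{k-1/2}(\p\Sigma_0)$ set
\[
\Psi_\theta=\mathrm{id}+\mathcal E(\theta\nu),\qquad D_\theta=\Psi_\theta(D_0),\qquad\Omega_\theta=\Psi_\theta(\Omega_0).
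\]
These domains are strictly convex, and their boundaries are $C^m$ if $k>d/2+m$.

\begin{prop}\label{prop:shell}
For small $\theta$ let $Y_\theta$ be a vector field on $D_\theta$. Suppose that $\theta\mapsto Y_\theta\circ\Psi_\theta\in H^k(D_0)$ is $C^1$, and that $Y_\theta\cdot dx$ is exact on $\p D_\theta$. Then for $(A,\epsilon)$ near $(A_0,0)$ there is a unique small $\theta=\theta(A,\epsilon)$ with $\theta(x_0)=0$ such that \eqref{free} is solvable on $(D_\theta,\Omega_\theta)$ with $Y=\epsilon Y_\theta$. It depends continuously on $(A,\epsilon)$, and $\theta(A_0,0)=0$.
\end{prop}

\begin{proof}
Let $V$ be the harmonic vector field in $\Omega_\theta\setminus\ol{D_\theta}$ with the boundary values in \eqref{free}. Any solution of \eqref{free} is harmonic, and so equals $V$. The pull-back of $\Delta$ by $\Psi_\theta$ is a smooth family of operators $H^k(\Sigma_0)\to H^{k-2}(\Sigma_0)$. Hence $V\circ\Psi_\theta\in H^k(\Sigma_0)$ is a $C^1$ function of $(\theta,A,\epsilon)$. With an auxiliary unknown $s\in\R$, define
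\[
\mathcal F(\theta,s;A,\epsilon)=\Big((\dv V)\circ\Psi_\theta\big|_{\p\Sigma_0}-1-s\chi_{\p D_0},\ \theta(x_0)\Big)\in H^{k-3/2}(\p\Sigma_0)\times\R .
\]
By Lemma \ref{lem:curl}, $\mathcal F=0$ if and only if $s=0$, $\theta(x_0)=0$ and $V$ solves \eqref{free}. By the implicit function theorem, it suffices to show that the derivative of $\mathcal F$ in $(\theta,s)$ at $(0,0;A_0,0)$ is invertible.

The fields $V_0$ and $V_0-A_0x$ have symmetric gradients, and they vanish on $\p\Omega_0$ and on $\p D_0$ respectively. So their gradients on these surfaces equal $\lambda\nu\nu^T$, where $\lambda=1$ on $\p\Omega_0$ and $\lambda=1-\Tr A_0>0$ on $\p D_0$. Let $X_\phi$ denote the harmonic extension of $\phi\nu$ to $\Sigma_0$. Differentiating the boundary conditions shows that the shape derivative of $V$ in the direction $\theta$ is $-X_{\lambda\theta}$. Since $\dv V_0$ is constant, the derivative of $\mathcal F$ is
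\begin{equation}\label{lin}
(\theta,s)\mapsto\big(-\dv X_{\lambda\theta}|_{\p\Sigma_0}-s\chi_{\p D_0},\ \theta(x_0)\big).
\end{equation}

Let $\tilde\phi\in H^k$ be the harmonic extension of $\phi$, and let $\tilde\nu$ be a smooth extension of $\nu$. The field $R=X_\phi-\tilde\phi\tilde\nu$ vanishes on $\p\Sigma_0$ and $\Delta R\in H^{k-1}$, so $R\in H^{k+1}$. On $\p\Sigma_0$ we have
\[
\dv X_\phi=(\p_\nu\tilde\phi+\phi)+\big((\dv\tilde\nu-1)\phi+\dv R\big).
\]
The first term defines an isomorphism $H^{k-1/2}\to H^{k-3/2}$ and the second a compact operator. Both preserve $\G$-invariance. So \eqref{lin} is Fredholm of index zero.

Let $(\theta,s)$ be in its kernel, and put $X=X_{\lambda\theta}$. This field is normal on $\p\Sigma_0$. Lemma \ref{lem:curl} shows that $s=0$, $\dv X=0$, and $\nabla X$ is symmetric. Hence $X=\nabla\psi$ with $\psi$ harmonic and constant on each of $\p D_0$ and $\p\Omega_0$. (If $d=2$, note that $X$ has no circulation along $\p D_0$.) Since $X(x_0)=0$, Hopf's lemma forces the two constants to agree. Thus $X=0$ and $\theta=0$.
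\end{proof}

\begin{remark}\label{rem:exact}
Write $x=(x',x_d)$. If $\G$ contains the group $O(d-1)$ acting on $x'$, then the exactness hypothesis is automatic. For $d\ge3$ the form $Y_\theta\cdot dx$ is, away from the poles, the pull-back of a form on the meridian curve. So it is closed on the simply connected surface $\p D_\theta$. For $d=2$ its integral over $\p D_\theta$ vanishes by reflection.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:uni}}\label{sec:uni}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On a body of revolution, balanced fields turn out to be eigenfunctions of a Steklov problem. We find a spheroid on which the relevant eigenvalue is simple, and then bifurcate from it, in the spirit of \cite{CR}. Primes refer to the variable $x'\in\R^{d-1}$, and $r=|x'|$.

\subsection{Reduction to a Steklov problem}

Let $D$ be a convex body of revolution. Let $W:D\to\R^{d-1}$ be $O(d-1)$-equivariant, that is, $W=F(r,x_d)x'$. Suppose that
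\begin{equation}\label{st1}
a\Delta'W+b\,\p_d^2W=0\quad\text{in }D .
\end{equation}
Since $\nabla'W$ is symmetric, \eqref{st1} is the integrability condition of the system
\[
\nabla'g=a^{-1}\p_dW,\qquad\p_dg=-b^{-1}\dv'W .
\]
Let $g$ be a solution, and put $Y[W]=(W,g)$. Substitution in \eqref{defJ} gives
\begin{equation}\label{cols}
\begin{aligned}
\J[Y[W]]e_d&=0,\\
ab\,\J[Y[W]]e_j&=(ab-1)\sigma_c\nabla W_j+a(b-1)\big((\dv'W)e_j-(\p_jW,0)\big),\quad j<d .
\end{aligned}
\end{equation}
These columns are divergence free in $D$. Suppose that $\p D$ is $C^1$ with outward normal $\nu$, and that $W\in C^1(\ol D)$. Since $\nu'$ is parallel to $x'$,
\begin{equation}\label{tang}
\nu_j\dv'W-\nu'\cdot\p_jW=(d-2)F\nu_j\quad\text{on }\p D,\quad j<d .
\end{equation}
So, when $ab\ne1$, the field $Y[W]$ is balanced in all directions provided that
\begin{equation}\label{st2}
\nu\cdot\sigma_c\nabla W_j=a(1+\mu)F\nu_j\quad\text{on }\p D,\quad j<d,
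\end{equation}
holds with $\mu$ equal to
\[
\mu_*=\frac{d-1-(a+d-2)b}{ab-1}.
\]
Condition (ii) of the theorem says exactly that $ab\ne1$ and $\mu_*>0$.

\subsection{Eigenvalues on spheroids}

Take $\G=O(d-1)\times O(1)$, so that $F$ is even in $x_d$. For $t>0$ put $\alpha=at/b$, and consider the confocal spheroids
\[
D^t=\Big\{\frac{r^2}\alpha+x_d^2<1\Big\},\qquad\Omega^t=\Big\{\frac{r^2}{\alpha+1}+\frac{x_d^2}2<1\Big\}.
\]
In the variables $y=x'/\sqrt\alpha$, $z=x_d$, the problem \eqref{st1}, \eqref{st2} on $D^t$ becomes
\[
(\Delta_y+t\p_z^2)W=0\ \text{ in the unit ball},\qquad(y\cdot\nabla_y+tz\p_z)W=(1+\mu)W\ \text{ on the unit sphere}.
\]
Thus $1+\mu$ is an eigenvalue of the Dirichlet-to-Neumann operator $\Lambda_t$ of $\Delta_y+t\p_z^2$, acting on data $f(z)y$ with $f$ even. Such data have an orthogonal basis of spherical harmonics $f_n(z)y$, $n=0,2,4,\dots$, where $f_n$ is a polynomial of degree $n$.

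For even $n$ define
\[
\gamma_0=1,\qquad\gamma_{l+1}=\frac{(n-2l)(n-2l-1)}{(2l+2)(2l+d+1)}\gamma_l,\qquad P_n(t)=\sum_{l=0}^{n/2}\gamma_lt^l>0 .
\]
Since $\Delta_y(|y|^{2l}y)=2l(2l+d-1)|y|^{2l-2}y$, the polynomial
\begin{equation}\label{poly}
\sum_{l=0}^{n/2}\gamma_l\,z^{n-2l}(-t|y|^2)^l\,y
\end{equation}
is annihilated by $\Delta_y+t\p_z^2$. On the sphere it equals $(P_n(t)z^n+\text{lower even powers})\,y$. It follows that $\Lambda_t$ preserves the span of $f_0y,f_2y,\dots,f_ny$ for each $n$. Being symmetric, it is diagonal in this basis:
\[
\Lambda_t(f_ny)=(1+\mu_n(t))f_ny .
\]
Applying $y\cdot\nabla_y+tz\p_z$ to \eqref{poly} and comparing the coefficients of $z^ny$ on the sphere, we find
\begin{equation}\label{mun}
\mu_n(t)=\frac1{P_n(t)}\sum_l\big(2l+t(n-2l)\big)\gamma_lt^l=nt+2t(1-t)\frac{P_n'(t)}{P_n(t)} .
\end{equation}
Comparison with $t=1$ by Dirichlet's principle gives
\begin{equation}\label{growth}
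\min(1,t)(n+1)\le1+\mu_n(t)\le\max(1,t)(n+1).
\end{equation}

\begin{lemma}\label{lem:simple}
The numbers $\mu_0(t),\mu_2(t),\mu_4(t),\dots$ are distinct for every $t>0$. If $\mu_*>0$, there are an even $n\ge2$ and $t_0>0$ such that $\mu_n-\mu_*$ changes sign at $t_0$.
\end{lemma}

\begin{proof}
For $n\ge2$ we have $2\gamma_1=n(n-1)/(d+1)$ and $2\gamma_{n/2-1}=n(n+d-1)\gamma_{n/2}$. So \eqref{mun} gives, for every even $n$,
\begin{equation}\label{limits}
\mu_n(t)=\frac{n(n+d)}{d+1}t+O(t^2)\ \ (t\to0),\qquad\mu_n(1)=n,\qquad\lim_{t\to\infty}\mu_n(t)=n(n+d).
\end{equation}
The recursion for $\gamma_l$ is equivalent to
\[
4t(1-t)P_n''+\big(2(d+1)+(4n-6)t\big)P_n'-n(n-1)P_n=0 .
\]
By \eqref{mun} this turns into the Riccati equation
\[
2t(1-t)\mu_n'=n(n+d)t-(d-1+t)\mu_n-\mu_n^2 .
\]
Let $m>n$ be even and put $\delta=\mu_m-\mu_n$. By \eqref{limits}, $\delta$ is positive for small $t$, at $t=1$, and for large $t$. At any zero of $\delta$,
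\[
2(1-t)\delta'=m(m+d)-n(n+d)>0 .
\]
But $\delta'\le0$ at a first zero in $(0,1)$, and $\delta'\ge0$ at a last zero in $(1,\infty)$. So $\delta$ has no zero.

Now choose $n$ with $n(n+d)>\mu_*$. The analytic function $\mu_n-\mu_*$ is negative for small $t$ and positive for large $t$, so it changes sign at one of its zeros.
\end{proof}

\subsection{Proof that (ii) implies (i)}

Take $n,t_0$ from Lemma \ref{lem:simple}. We use the setting of section \ref{sec:shell} with $(D_0,\Omega_0)=(D^{t_0},\Omega^{t_0})$ and $x_0=\sqrt2\,e_d$. Let $W_0$ be the eigenfunction on $D_0$ with trace $f_ny$. It is a polynomial of degree $n+1\ge3$. For a field on $D_0$, let $\ell$ denote the coefficient of $f_ny$ in its trace.

We first continue the eigenpair $(W_0,\mu_*)$ to $D_\theta$. Express the right-hand side of \eqref{st2} by \eqref{tang}, pull \eqref{st1} and \eqref{st2} back by $\Psi_\theta$, and add the condition $\ell(W\circ\Psi_\theta)=1$. The resulting equations define a map
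\[
(W\circ\Psi_\theta,\mu)\in H^k(D_0)\times\R\ \longrightarrow\ H^{k-2}(D_0)\times H^{k-3/2}(\p D_0)\times\R
\]
between spaces of equivariant fields, which is jointly smooth in these variables and $\theta$. Consider its derivative at $(W_0,\mu_*)$ for $\theta=0$. Solving a Dirichlet problem removes the interior datum. Up to a smooth positive factor in the boundary equation, what remains is the operator
\[
(h,\dot\mu)\mapsto\big((\Lambda_{t_0}-1-\mu_*)h-\dot\mu f_ny,\ \ell(h)\big),\qquad H^{k-1/2}\times\R\to H^{k-3/2}\times\R .
\]
It is invertible by Lemma \ref{lem:simple} and \eqref{growth}. The implicit function theorem gives a locally unique normalized solution $(W_\theta,\mu(\theta))$ of \eqref{st1}, \eqref{st2} on $D_\theta$, with $W_\theta\circ\Psi_\theta$ and $\mu(\theta)$ smooth in $\theta$.

Put $Y_\theta=Y[W_\theta]$, normalized by $g(0)=0$. This field is $\G$-equivariant. The gradient of $g\circ\Psi_\theta$ depends smoothly on $\theta$ in $H^{k-1}$, so $Y_\theta\circ\Psi_\theta$ depends smoothly on $\theta$ in $H^k$. By Remark \ref{rem:exact}, Proposition \ref{prop:shell} applies and yields $\theta(A,\epsilon)$.

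It remains to achieve $\mu(\theta)=\mu_*$. Let $A^t$ be the matrix for which \eqref{free} with $Y=0$ is solvable on $(D^t,\Omega^t)$. For $t$ near $t_0$ this pair is $(D_{\theta^t},\Omega_{\theta^t})$, where $\theta^t(x_0)=0$ and $\theta^t\to0$ as $t\to t_0$. The two uniqueness statements give $\theta(A^t,0)=\theta^t$ and $\mu(\theta^t)=\mu_n(t)$. Thus the continuous function
\[
(t,\epsilon)\mapsto\mu\big(\theta(A^t,\epsilon)\big)-\mu_*
\]
changes sign at $t_0$ when $\epsilon=0$. By the intermediate value theorem it has zeros $(t,\epsilon)$ with $\epsilon\ne0$ arbitrarily close to $(t_0,0)$.

At such a zero, put $\theta=\theta(A^t,\epsilon)$. Then \eqref{free} is solvable on $(D_\theta,\Omega_\theta)$ with $Y=\epsilon Y_\theta$, and this field is balanced in all directions. Its first component is not affine, because $W_\theta$ is $C^2$-close to $W_0$ on compact subsets of $D_0$. Lemma \ref{lem:syn} now gives (i).

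\subsection{Proof that (i) implies (ii)}

Suppose that (ii) fails, that is,
\begin{equation}\label{fail}
(ab-1)\big(d-1-(a+d-2)b\big)\le0 .
\end{equation}
Let $(D,\Omega)$ be a pair of strictly convex bodies of revolution which is neutral to all uniform fields. Since $C$ is invertible, subsection \ref{sub:orth} applies. By \eqref{goal}, and because $H$ has mean zero, it suffices to show that $Y=V-Ax$ is affine in $D$.

The function $u_p$ solves the Dirichlet problem in $\Omega$ with data $p\cdot x$, and $\sigma_mp$ is the mean of $\sigma\nabla u_p$. By uniqueness for that problem, $\sigma_m$ commutes with $O(d-1)$, and $V$ and $Y$ are equivariant. So $Y=(W,Y_d)$, where $W=Fx'$ is smooth in $D$ and satisfies \eqref{st1}. With $Y[W]=(W,g)$, \eqref{cols} gives $\J[Y]e_d=\sigma_c\nabla(Y_d-g)$. Since $Y$ is balanced, testing with $Y_d-g$ shows that this function is constant. So we may take $Y=Y[W]$.

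Put $Q=\dv'(F^2x')=(d-1)F^2+2rF\p_rF$. Direct computation gives
\[
\sum_{j<d}\sigma_c\nabla W_j\cdot\nabla W_j=r^2\sigma_c\nabla F\cdot\nabla F+aQ,\qquad(\dv'W)^2-\sum_{i,j<d}\p_iW_j\,\p_jW_i=(d-2)Q .
\]
Testing the $j$-th column in \eqref{cols} with $W_j$ and summing over $j<d$, we obtain
\begin{equation}\label{energy}
(ab-1)\int_Dr^2\sigma_c\nabla F\cdot\nabla F=a\big(d-1-(a+d-2)b\big)\int_DQ .
\end{equation}
Each slice $\{x_d=z\}$ of $D$ is a ball of some radius $r(z)$. For almost every $z$ the integral of $Q$ over it is $|S^{d-2}|\,r(z)^{d-1}F(r(z),z)^2$. Hence $\int_DQ\ge0$.

If $ab\ne1$, then \eqref{fail} and \eqref{energy} force $F$ to be constant. If $ab=1$, then $d-1-(a+d-2)b=(d-2)(1-b)\ne0$, so $\int_DQ=0$. Since $\p D$ has no flat part, the trace of $W$ vanishes, and $W=0$ by \eqref{st1}. In both cases $Y[W]$ is affine. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:sing}}\label{sec:sing}
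%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Order the coordinates so that $c_1\neq0$. In each case we exhibit a polynomial field $Y$ with three properties: $Y_1$ is not affine, $Y\cdot dx$ is exact on $\p D_\theta$, and $\J[Y]e_j\equiv0$ whenever $c_j\ne0$. The theorem then follows from Proposition \ref{prop:shell}, applied with $Y_\theta=Y$, $A=A_0$ and a small $\epsilon\neq0$, together with Lemma \ref{lem:syn}.

Suppose first that $c_1,\dots,c_q\neq0$ and $c_{q+1}=\dots=c_d=0$, where $1\le q<d$. Take $\G$ trivial and
\[
Y=\nabla h,\qquad h=\frac{x_d}2\sum_{i\le q}\frac{x_i^2}{c_i}-\frac{x_d^3}6\Big(1+\sum_{i\le q}\frac1{c_i}\Big).
\]
Then $\J[Y]=C\nabla^2h+(\Delta h)I$. We have $\Delta h=-x_d$, and $C(\nabla^2h)e_j=x_de_j$ for $j\le q$. So $\J[Y]e_j=0$ for $j\le q$.

Suppose next that $d=2$ and $\sigma_c=\diag[a,1/a]$. Let $\G$ be generated by $x_1\mapsto-x_1$, and take
\[
Y=(a\,\p_1h,\ \p_2h),\qquad h=\operatorname{Re}(x_1+iax_2)^4 .
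\]
The off-diagonal entries of $\J[Y]$ vanish. The diagonal entries are multiples of $a^2\p_1^2h+\p_2^2h$, which is zero. Exactness follows from Remark \ref{rem:exact}. \qed

\begin{remark}
The same argument shows that all $d$ fields are needed in Theorem \ref{thm:rigid}, even when the three phases are isotropic as in \cite{KLS}. (For $d=2$ see \cite{MS,JM}.) Let $\sigma_c=aI$, start from concentric balls, and take $\G=O(d-1)$ and
\[
Y=\Big(x_dx',\ \frac a2|x'|^2-\frac{a+d-2}2x_d^2\Big).
\]
Then $\J[Y]e_j=0$ for $j<d$. Since $A_0$ is scalar, so is $\sigma_m$. We obtain inclusions which are neutral to $e_1,\dots,e_{d-1}$ and are not pairs of ellipsoids.
\end{remark}

\end{document}
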